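# A short proof of convergence of the games for the two membranes problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miranda and Rossi showed that the values of a tug-of-war game on two boards converge, along a subsequence, to a solution of the two membranes problem for two normalized $p$-Laplacians. We give a short, self-contained proof under the same hypotheses. The dynamic programming operator is a contraction, and it preserves a modulus of continuity given by an explicit cubic polynomial. One argument covers both of their games and gives a Hölder estimate up to the boundary. It also shows that the balance condition which they obtained for the second game holds for the first.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^N$ be a bounded domain with a uniform exterior ball condition: for some $\rho>0$, every point of $\partial\Omega$ lies on the boundary of a ball of radius $2\rho$ disjoint from $\Omega$. Let $f\ge g$ be Lipschitz on $\mathbb R^N\setminus\Omega$. Let $h_1,h_2$ be Lipschitz on $\Omega$, with no sign condition. Fix $\alpha_1,\alpha_2\in(0,1)$, and put
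$$
\beta_i=1-\alpha_i,\qquad \beta=\min\{\beta_1,\beta_2\},\qquad F=(f,g),\qquad (k_1,k_2)=(-h_1,h_2).
$$
Balls are open. For $\varepsilon>0$, let $X=\Omega+B_\varepsilon(0)$. For a bounded Borel function $w$ on $X$ and $x\in\Omega$, let $Mw(x)$ be the mean of $w$ over $B_\varepsilon(x)$, and set
$$
A_iw(x)=\frac{\alpha_i}{2}\Big(\sup_{B_\varepsilon(x)}w+\inf_{B_\varepsilon(x)}w\Big)+\beta_iMw(x),
\qquad J_iw=A_iw+\varepsilon^2k_i .
$$

**The game.** Fix $\theta\in[\frac12,1]$. A state $(x_n,j_n)\in X\times\{1,2\}$ consists of a position and a board. Player I owns board 1 and Player II owns board 2. While $x_n\in\Omega$, a round is played as follows.

1. With probability $\theta$, the owner of board $j_n$ chooses the next board $i=j_{n+1}$. Otherwise $i=j_{n+1}=j_n$.
2. With probability $\alpha_i$, the winner of a fair coin toss chooses $x_{n+1}\in B_\varepsilon(x_n)$. Otherwise $x_{n+1}$ is uniformly distributed in that ball.

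At the first time $\tau$ with $x_\tau\notin\Omega$, Player II pays Player I the amount
$$
F_{j_\tau}(x_\tau)+\varepsilon^2\sum_{n<\tau}k_{j_{n+1}}(x_n).
$$
Strategies are Borel functions of the history. The first game of Miranda and Rossi [MR] is the case $\theta=1$, and their second game is the case $\theta=\frac12$. The dynamic programming principle is
$$
\begin{cases}
u=\theta\max\{J_1u,J_2v\}+(1-\theta)J_1u&\text{in }\Omega,\\
v=\theta\min\{J_1u,J_2v\}+(1-\theta)J_2v&\text{in }\Omega,\\
(u,v)=F&\text{in }X\setminus\Omega.
\end{cases}\tag{DPP}
$$

**The equations.** For a symmetric matrix $Q$ and a vector $e$, put
$$
\ell_i(Q,e)=\frac{\alpha_i}{2}\langle Qe,e\rangle+\frac{\beta_i}{2(N+2)}\operatorname{tr}Q,
\qquad
L_i\varphi=\ell_i\Big(D^2\varphi,\frac{\nabla\varphi}{|\nabla\varphi|}\Big)+k_i .
$$
In the notation of [MR], $L_1\varphi=\Delta^1_p\varphi-h_1$ and $L_2\varphi=\Delta^1_q\varphi+h_2$, where $\alpha_1/\beta_1=(p-2)/(N+2)$ and $\alpha_2/\beta_2=(q-2)/(N+2)$.

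Where $\nabla\varphi=0$, let $L_i^+\varphi$ and $L_i^-\varphi$ be the maximum and the minimum of $\ell_i(D^2\varphi,e)+k_i$ over $|e|=1$. Elsewhere let $L_i^\pm\varphi=L_i\varphi$. The viscosity inequality $L_iw\ge0$ means that $L_i^+\varphi(x_0)\ge0$ whenever $\varphi\in C^2$ touches $w$ from above at $x_0$. The inequality $L_iw\le0$ is defined in the same way, with $L_i^-$ and touching from below.

The two membranes problem is
$$
\begin{cases}
u\ge v,\qquad L_1u\le0\le L_2v&\text{in }\Omega,\\
L_1u=0=L_2v&\text{in }\Omega\cap\{u>v\},\\
(u,v)=F&\text{on }\partial\Omega.
\end{cases}\tag{P}
$$
Its first two lines are equivalent to $\min\{-L_1u,u-v\}=0=\max\{-L_2v,v-u\}$.

The *balance condition* $L_1u+L_2v=0$ is understood as in [MR, Section 3]. At each $x_0\in\Omega$ with $u(x_0)=v(x_0)$, it requires
$$
\begin{aligned}
(L_1^+\varphi+L_2^+\varphi)(x_0)&\ge0&&\text{if $\varphi$ touches $u$ from above at $x_0$},\\
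(L_1^-\varphi+L_2^-\varphi)(x_0)&\le0&&\text{if $\varphi$ touches $v$ from below at $x_0$}.
\end{aligned}\tag{B}
$$

**Theorem.** *Let $\theta\in[\frac12,1]$.*

**(a)** *For every $\varepsilon>0$, (DPP) has exactly one bounded Borel solution $(u^\varepsilon,v^\varepsilon)$. The game has value $u^\varepsilon(x)$ from $(x,1)$ and value $v^\varepsilon(x)$ from $(x,2)$.*

**(b)** *There are $C,\varepsilon_0>0$ such that, for $\varepsilon<\varepsilon_0$ and $x,y\in\overline\Omega$,*
$$
\max\big\{|u^\varepsilon(x)-u^\varepsilon(y)|,\ |v^\varepsilon(x)-v^\varepsilon(y)|\big\}\le C\sqrt{|x-y|+\varepsilon}.
$$

**(c)** *Every sequence $\varepsilon\to0$ has a subsequence along which $(u^\varepsilon,v^\varepsilon)$ converges uniformly on $\overline\Omega$ to a continuous pair $(u,v)$. Every such limit satisfies (P) and (B).*

### Previous results and what is new

The main theorem of [MR], their Theorem 1, is subsequential convergence to a solution of (P) for $\theta=1$. Their Theorem 2 gives (P) and (B) for $\theta=\frac12$. They also establish (a) for these games. I know of no other proof of their convergence theorems.

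Solutions of the two membranes problem can also be constructed by iterating obstacle problems [GMR], but this does not identify the limits of the games. For scalar schemes there are analytic convergence proofs [BS, dTMP, dTRR]. They rely on uniqueness for the limit problem, which fails for (P). For one board with a positive running payoff, interior estimates are proved by game arguments in [R].

The main contribution here is a simpler proof.

| Step | Proof in [MR] | Proof here |
|---|---|---|
| Solving (DPP) | Perron's method, a priori bounds, and uniqueness through the game | Banach's fixed point theorem |
| Compactness | An auxiliary game in an annulus, exit-time estimates, special strategies, and coupled games | One invariant set, with no probability |
| Limit equations | A separate argument for (B) in the second game | One inequality in $\mathbb R^2$ for all cases and both games |

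The key step is Lemma 2. When two plays are coupled by making the same moves, as in [MR, Lemma 6], one must control the accumulated difference of their running payoffs. An odd cubic modulus absorbs this difference in each single step. No estimate of the duration that is uniform in $\varepsilon$ is then needed.

The proof gives three conclusions not stated in [MR]: estimate (b), the intermediate values of $\theta$, and condition (B) for the first game. It uses no result from the literature on these games or equations.

Several ingredients are known. Weighted supremum norms are standard in dynamic programming [BT]. The treatment of measurability follows [LPS], inequality (1) below follows [MPR], and the barrier is Hopf's. Reflection coupling [LR] was applied to tug-of-war in [LP]. Preserving a modulus of continuity under an evolution is the method of [AC]. The passage to the limit adapts [BS].

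## 2. Preliminaries

Write $\|\cdot\|$ for the maximum norm on $\mathbb R^2$. Define $S=(S_1,S_2):\mathbb R^2\to\mathbb R^2$ by
$$
S(s,t)=\big(\theta\max\{s,t\}+(1-\theta)s,\ \ \theta\min\{s,t\}+(1-\theta)t\big).
$$
For $\theta=1$, this map sorts two numbers. It has the following properties.

- **(S1)** $S$ is order preserving and commutes with adding the same constant to both coordinates. Hence $\|S(a)-S(b)\|\le\|a-b\|$.
- **(S2)** $S(s,t)=(s,t)$ if $s\ge t$.
- **(S3)** $S_1+S_2=s+t$, $\ S_2\le t$, and $S_2\le S_1$. The last inequality uses $\theta\ge\frac12$.

Let $\mathcal B$ be the set of bounded Borel maps $U:X\to\mathbb R^2$ that equal $F$ on $X\setminus\Omega$. Put $JU=(J_1U_1,J_2U_2)$, and define
$$
TU=S(JU)\ \text{ in }\Omega,\qquad TU=F\ \text{ in }X\setminus\Omega.
$$
Suprema and infima over open balls are semicontinuous functions of the centre, so $T$ maps $\mathcal B$ into itself. The system (DPP) says that $U=TU$.

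Each $A_i$ is order preserving, and $A_i(\lambda w+c)=\lambda A_iw+c$ for all real $\lambda,c$.

Let $\varphi$ be smooth with bounded third derivatives, and let $x+\varepsilon e$, with $|e|\le1$, maximize $\varphi$ on $\overline B_\varepsilon(x)$. On this ball, $\sup\varphi+\inf\varphi\le\varphi(x+\varepsilon e)+\varphi(x-\varepsilon e)$. For a unit vector $\nu$, the mean of $(z\cdot\nu)^2$ over $B_\varepsilon(0)$ is $\varepsilon^2/(N+2)$. Taylor's formula therefore gives
$$
A_i\varphi(x)\le\varphi(x)+\varepsilon^2\ell_i(D^2\varphi(x),e)+\varepsilon^3\sup|D^3\varphi|.\tag{1}
$$

## 3. A contraction: proof of (a)

In this section $\varepsilon$ is fixed. Let $E(x)=c\exp(\lambda x\cdot\nu)$, where $\nu$ is a unit vector and $c>0$. The ratio $ME/E$ is independent of $x$ and $c$, and tends to infinity with $\lambda$. Choose $\lambda$ so that $\beta ME\ge2E$, and then $c$ so that $E\ge1$ on $X$.

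Put $K=1+\sup_XE$ and $\omega=K-E$. Then $1\le\omega\le K$ on $X$, and
$$
\alpha_iK+\beta_iM\omega\le K-2E\le\omega-1\qquad\text{in }\Omega.\tag{2}
$$

Give $\mathcal B$ the complete metric $d(U,V)=\sup_X\|U-V\|/\omega$. By (S1) and (2), in $\Omega$ we have
$$
\|TU-TV\|\le d(U,V)\max_i(\alpha_iK+\beta_iM\omega)\le\Big(1-\frac1K\Big)d(U,V)\,\omega .
$$
Thus $T$ is a contraction and has a unique fixed point $U^\varepsilon=(u^\varepsilon,v^\varepsilon)$. *This fixed point lies in every nonempty closed $T$-invariant subset of $\mathcal B$.*

We now identify $U=U^\varepsilon$ with the value. Under any strategies, (2) shows that $\omega(x_n)$ decreases by at least $1$ in conditional expectation in each round. Hence $\mathbb E\tau\le K$, and the payoff is integrable.

Fix $\delta>0$. Let Player I choose the board with the larger $J_iU_i(x_n)$ whenever she may. When she moves on board $i$, let her choose a point where $U_i>\sup_{B_\varepsilon(x_n)}U_i-\delta$. This choice can be made Borel. To do so, fix a maximizing sequence for $U_i$ in each ball in $X$ with rational centre and radius, enumerate all these points, and take the first suitable one.

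Whatever Player II does, given the past and $j_{n+1}=i$, the mean of $U_i(x_{n+1})+\varepsilon^2k_i(x_n)$ is at least $J_iU_i(x_n)-\delta$. Averaging over the choice of board gives, on $\{n<\tau\}$,
$$
\mathbb E\big[U_{j_{n+1}}(x_{n+1})+\varepsilon^2k_{j_{n+1}}(x_n)\mid\text{past}\big]
\ge S_{j_n}(JU(x_n))-\delta=U_{j_n}(x_n)-\delta .
$$
Sum over $n<\tau$, using $\mathbb E\tau\le K$ and dominated convergence. The expected payoff is at least $U_{j_0}(x_0)-K\delta$. Symmetrically, Player II can keep it at most $U_{j_0}(x_0)+K\delta$. Letting $\delta\to0$ proves (a). ∎

## 4. An invariant set: proof of (b)

Extend $f,g$ to Lipschitz functions on $\mathbb R^N$. Multiplying $f,g,k_1,k_2$ by a positive constant multiplies $U^\varepsilon$ by that constant. We may therefore assume that these four functions are $1$-Lipschitz and that $|k_i|\le1$. Let $\varepsilon<1$ and $R=\operatorname{diam}\Omega+2$, so that $\operatorname{diam}X\le R$.

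**Lemma 1 (barrier).** *There are $C_0\ge1$ and $\varepsilon_0\in(0,1)$ such that, for every $\varepsilon<\varepsilon_0$ and $y\in X\setminus\Omega$, some smooth function $b_y$ satisfies*
$$
|x-y|^2\le b_y(x)\le C_0(|x-y|+\varepsilon)\ \text{ on }X,
\qquad A_ib_y\le b_y-\varepsilon^2\ \text{ in }\Omega\quad(i=1,2).
$$

*Proof.* Take $y'\in\partial\Omega$ with $|y-y'|<\varepsilon$. Let $z$ be the midpoint between $y'$ and the centre of its exterior ball of radius $2\rho$. For $x\in\Omega$, put $r=|x-z|\le R+\rho$. The parallelogram law gives
$$
r^2\ge\rho^2+\tfrac12|x-y'|^2.
$$
Define
$$
\mu=\frac{N+2}{\beta\rho^2},\qquad c=\mu\exp(-\mu(R+\rho)^2),\qquad
b(x)=\frac2c\big(\exp(-\mu\rho^2)-\exp(-\mu|x-z|^2)\big).
$$
Then $b(y')=0$. By the mean value theorem, $b(x)\ge2(r^2-\rho^2)\ge|x-y'|^2$ in $\Omega$. Also
$$
D^2b=\frac{4\mu}{c}\exp(-\mu r^2)\big(I-2\mu(x-z)\otimes(x-z)\big).
$$
So for $x\in\Omega$ and $|e|\le1$,
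$$
\ell_i(D^2b,e)\le\frac{2\mu}{c}\exp(-\mu r^2)\Big(1-\frac{2\beta\mu\rho^2}{N+2}\Big)\le-2 .
$$
The Lipschitz constant $\Lambda$ of $b$ and $\sup|D^3b|$ are finite and independent of $y$ and $\varepsilon$. By (1), $A_ib\le b-\varepsilon^2$ in $\Omega$ for all $\varepsilon$ below some $\varepsilon_0$ independent of $y$.

Given $x\in X$, take $x'\in\Omega$ with $|x-x'|<\varepsilon$. Then
$$
|x-y|^2\le|x'-y'|^2+4R\varepsilon\le b(x)+(\Lambda+4R)\varepsilon,
\qquad b(x)\le\Lambda(|x-y|+\varepsilon).
$$
Take $b_y=b+(\Lambda+4R)\varepsilon$ and $C_0=2\Lambda+4R$. ∎

**Lemma 2 (cubic modulus).** *Let $\kappa=(N+2)/(12\beta)$, let $m\ge0$, and let $P(t)=at-\kappa t^3$ with $a\in\mathbb R$. If a bounded Borel function $w$ satisfies*
$$
|w(x)-w(y)|\le m+P(|x-y|)\qquad(x,y\in X),
$$
*then $J_1w$ and $J_2w$ satisfy the same inequality for $x,y\in\Omega$.*

*Proof.* Let $r=|x-y|>0$. Translating $B_\varepsilon(y)$ onto $B_\varepsilon(x)$ shows that the suprema of $w$ over the two balls differ by at most $m+P(r)$. The same holds for the infima.

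For the means we reflect instead. Put
$$
\nu=(x-y)/r,\qquad t(\xi)=(2\xi-x-y)\cdot\nu,\qquad \xi^*=\xi-t(\xi)\nu .
$$
The reflection $\xi\mapsto\xi^*$ exchanges the two balls and changes the sign of $t$. On $H=B_\varepsilon(x)\setminus B_\varepsilon(y)$ we have $t(\xi)=|\xi-\xi^*|$. Hence
$$
\int_{B_\varepsilon(x)}w-\int_{B_\varepsilon(y)}w
=\int_H\big(w(\xi)-w(\xi^*)\big)\,d\xi
\le m|B_\varepsilon|+\int_HP(t(\xi))\,d\xi .
$$
Since $P$ is odd, $P(t(\xi))$ has integral zero over $B_\varepsilon(x)\cap B_\varepsilon(y)$. We may therefore replace $H$ by $B_\varepsilon(x)$ in the last integral. Writing $\xi=x+z$, we obtain
$$
Mw(x)-Mw(y)\le m+\frac1{|B_\varepsilon|}\int_{B_\varepsilon(0)}P(r+2z\cdot\nu)\,dz
=m+P(r)-\frac{12\kappa}{N+2}\,\varepsilon^2r .
$$
Combining the three estimates, and using that $k_i$ is $1$-Lipschitz, gives
$$
J_iw(x)-J_iw(y)\le m+P(r)-\frac{\beta_i}{\beta}\varepsilon^2r+\varepsilon^2\big(k_i(x)-k_i(y)\big)\le m+P(r).
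$$
Exchange $x$ and $y$ to finish. ∎

*Proof of (b).* Fix $\varepsilon<\varepsilon_0$ and $\eta\in(0,1]$. Put
$$
W_y=\eta+\frac{b_y}{\eta},\qquad m=\eta+\frac{C_0\varepsilon}{\eta},\qquad
P(t)=\frac{C_0t}{\eta}+\kappa t(R^2-t^2).
$$
Lemma 1 and the inequality $t\le\eta+t^2/\eta$ give, for $y\in X\setminus\Omega$,
$$
|x-y|\le W_y(x)\le m+P(|x-y|)\ \text{ on }X,
\qquad A_iW_y\le W_y-\varepsilon^2\ \text{ in }\Omega.\tag{3}
$$
Let $\mathcal K$ be the closed set of all $U\in\mathcal B$ such that
$$
\|U(x)-F(y)\|\le W_y(x)\qquad(x\in X,\ y\in X\setminus\Omega),\tag{4}
$$
$$
\|U(x)-U(y)\|\le m+P(|x-y|)\qquad(x,y\in X).\tag{5}
$$
It contains $F$, by (3) and because $P(t)\ge t$ on $[0,R]$. We show that $U\in\mathcal K$ implies $TU\in\mathcal K$.

*Condition (4).* Outside $\Omega$ we have $TU=U$. In $\Omega$, conditions (4) and (3) give
$$
|J_iU_i-F_i(y)|\le A_iW_y+\varepsilon^2\le W_y .
$$
Since $f(y)\ge g(y)$, the map $S$ fixes $F(y)$. So (S1) gives $\|TU-F(y)\|\le W_y$.

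*Condition (5).* If both points lie in $\Omega$, apply Lemma 2 and (S1). If one lies outside $\Omega$, apply (4) for $TU$, followed by (3).

Thus $\mathcal K$ is invariant, and $U^\varepsilon\in\mathcal K$. With $s=|x-y|+\varepsilon\le R+1$, condition (5) yields
$$
\|U^\varepsilon(x)-U^\varepsilon(y)\|\le\eta+(C_0+\kappa R^2)\frac{s}{\eta}
\qquad\text{for every }\eta\in(0,1].
$$
Choose $\eta=\sqrt{s/(R+1)}$. ∎

## 5. The limit: proof of (c)

By (b), the functions
$$
x\longmapsto\inf_{y\in\overline\Omega}\big(U_i^\varepsilon(y)+C|x-y|^{1/2}\big)
$$
lie within $C\sqrt\varepsilon$ of $U_i^\varepsilon$ on $\overline\Omega$. They are uniformly Hölder continuous. They are uniformly bounded because $U^\varepsilon=F$ on $\partial\Omega$. The Arzelà–Ascoli theorem gives the required subsequences.

Let $U=(u,v)$ be any subsequential limit, and let $\varepsilon\to0$ along that subsequence. Then $U=F$ on $\partial\Omega$, and $u\ge v$ by (S3). It remains to prove the viscosity inequalities.

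Near a maximum of a test function, the vector $e$ in (1) may have length less than one, whereas $L_i^+$ involves only unit vectors. A small perturbation handles this case.

**Lemma 3 (consistency).** *Let $\varphi$ be a polynomial of degree at most two, and let $x_0\in\Omega$. There are continuous functions $\varphi^\varepsilon$, converging locally uniformly to $\varphi$, such that*
$$
\limsup_{(\varepsilon,x)\to(0,x_0)}\frac{J_i\varphi^\varepsilon(x)-\varphi^\varepsilon(x)}{\varepsilon^2}\le L_i^+\varphi(x_0)\qquad(i=1,2).
$$

*Proof.* Assume $x_0=0$, and let $Q=D^2\varphi$. We use (1), which has no remainder for quadratic polynomials.

If $\nabla\varphi(0)\ne0$, take $\varphi^\varepsilon=\varphi$. For small $\varepsilon$ and $|x|$, the maximum point $x+\varepsilon e$ lies on the sphere, and $e$ is the direction of $\nabla\varphi(x+\varepsilon e)$. Hence $e\to\nabla\varphi(0)/|\nabla\varphi(0)|$.

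If $\nabla\varphi(0)=0$ and $\lambda_{\max}(Q)\ge0$, again take $\varphi^\varepsilon=\varphi$. In this case $\langle Qe,e\rangle\le\lambda_{\max}(Q)$ for all $|e|\le1$.

In the remaining case, $\nabla\varphi(0)=0$ and $Q$ is negative definite. Let $\sigma$ be the operator norm of $Q$, and take $\varphi^\varepsilon(\xi)=\varphi(\xi)-\sigma\varepsilon|\xi|$. Write $x=|x|\nu$ with $|\nu|=1$. The quadratic polynomial $\psi(\xi)=\varphi(\xi)-\sigma\varepsilon\,\xi\cdot\nu$ lies above $\varphi^\varepsilon$ and equals it at $x$. For $|z|<\varepsilon$,
$$
\nu\cdot\nabla\psi(x+z)=|x|\langle Q\nu,\nu\rangle+\langle Qz,\nu\rangle-\sigma\varepsilon<0 .
$$
So $\psi$ attains its maximum over $\overline B_\varepsilon(x)$ on the sphere. Therefore, for some *unit* vector $e$,
$$
A_i\varphi^\varepsilon(x)-\varphi^\varepsilon(x)\le A_i\psi(x)-\psi(x)\le\varepsilon^2\ell_i(Q,e).\qquad∎
$$

Now let $\varphi\in C^2$ touch $U_j$ from above at $x_0\in\Omega$. We may assume that $\varphi$ is quadratic and that the touching is strict. Indeed, we can replace $\varphi$ by its second-order Taylor polynomial plus $\gamma|x-x_0|^2$, and let $\gamma\downarrow0$ at the end.

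Fix any $c=(c_1,c_2)$ with $c_i>L_i^+\varphi(x_0)$. By Lemma 3, we can choose $r>0$ such that, with $B=\overline B_{2r}(x_0)\subset\Omega$,
$$
U_j<\varphi\ \text{ on }B\setminus\{x_0\},\qquad
J_i\varphi^\varepsilon\le\varphi^\varepsilon+\varepsilon^2c_i\ \text{ on }B_r(x_0)
$$
for $i=1,2$ and all small $\varepsilon$. Define $a^\varepsilon\in\mathbb R^2$ by
$$
a_i^\varepsilon=\sup_B(U_i^\varepsilon-\varphi^\varepsilon),
\qquad\text{so that}\qquad a_i^\varepsilon\to\max_B(U_i-\varphi).
$$
On $B_r(x_0)$, for small $\varepsilon$, we have $J_iU_i^\varepsilon\le\varphi^\varepsilon+a_i^\varepsilon+\varepsilon^2c_i$ for both $i$. By (DPP) and (S1), it follows that $U_i^\varepsilon-\varphi^\varepsilon\le S_i(a^\varepsilon+\varepsilon^2c)$ there.

Suppose that $U_i-\varphi$ attains its maximum over $B$ only at $x_0$, as it does for $i=j$. By uniform convergence, the supremum defining $a_i^\varepsilon$ may then be taken over $B_r(x_0)$ when $\varepsilon$ is small. For every such $i$,
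$$
a_i^\varepsilon\le S_i(a^\varepsilon+\varepsilon^2c).\tag{6}
$$
We apply (6) in three cases.

1. **$j=2$.** Since $S_2(s,t)\le t$, inequality (6) gives $c_2\ge0$.
2. **$j=1$ and $u(x_0)>v(x_0)$.** Then $v<\varphi$ on all of $B$, so $\lim a_2^\varepsilon<0=\lim a_1^\varepsilon$. By (S2), $S$ fixes $a^\varepsilon+\varepsilon^2c$ for small $\varepsilon$. Hence (6) gives $c_1\ge0$.
3. **$j=1$ and $u(x_0)=v(x_0)$.** Since $v\le u$, inequality (6) holds for both $i$. Adding the two inequalities and using $S_1(s,t)+S_2(s,t)=s+t$ gives $c_1+c_2\ge0$.

Let $c_i\downarrow L_i^+\varphi(x_0)$. The three cases give $L_2v\ge0$ in $\Omega$, $\ L_1u\ge0$ in $\Omega\cap\{u>v\}$, and the first line of (B).

Finally, $(-v^\varepsilon,-u^\varepsilon)$ solves (DPP) with boundary data $(-g,-f)$, probabilities $(\alpha_2,\alpha_1)$, and running payoffs $(-k_2,-k_1)$. Applying the three conclusions to this pair gives $L_1u\le0$ in $\Omega$, $\ L_2v\le0$ in $\Omega\cap\{u>v\}$, and the second line of (B). This proves (P) and (B), and completes the proof of the theorem. ∎

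## References

[AC] B. Andrews and J. Clutterbuck, *Time-interior gradient estimates for quasilinear parabolic equations*, Indiana Univ. Math. J. 58 (2009).

[BS] G. Barles and P. E. Souganidis, *Convergence of approximation schemes for fully nonlinear second order equations*, Asymptotic Anal. 4 (1991), 271–283.

[BT] D. P. Bertsekas and J. N. Tsitsiklis, *Neuro-Dynamic Programming*, Athena Scientific, 1996.

[dTMP] F. del Teso, J. J. Manfredi and M. Parviainen, *Convergence of dynamic programming principles for the $p$-Laplacian*, arXiv:1808.10154.

[dTRR] F. del Teso, J. D. Rossi and J. Ruiz-Cases, *A viscosity framework for dynamic programming principles and applications*, arXiv:2602.09946.

[GMR] I. Gonzálvez, A. Miranda and J. D. Rossi, *Monotone iterations of two obstacle problems with different operators*, arXiv:2310.17745.

[LP] H. Luiro and M. Parviainen, *Regularity for nonlinear stochastic games*, arXiv:1509.07263.

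[LPS] H. Luiro, M. Parviainen and E. Saksman, *On the existence and uniqueness of $p$-harmonious functions*, arXiv:1211.0430.

[LR] T. Lindvall and L. C. G. Rogers, *Coupling of multidimensional diffusions by reflection*, Ann. Probab. 14 (1986), 860–872.

[MPR] J. J. Manfredi, M. Parviainen and J. D. Rossi, *An asymptotic mean value characterization for $p$-harmonic functions*, Proc. Amer. Math. Soc. 138 (2010), 881–889.

[MR] A. Miranda and J. D. Rossi, *Games for the two membranes problem*, Orbita Math. 1 (2024), no. 1, doi:10.2140/om.2024.1.59. Numbering refers to arXiv:2310.16718.

[R] E. Ruosteenoja, *Local regularity results for value functions of tug-of-war with noise and running payoff*, arXiv:1407.0889.
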